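\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\begin{document}

\title{A proof of the Atiyah--Sutcliffe conjectures for\\
four points in hyperbolic three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Atiyah--Sutcliffe conjectures give lower bounds for a determinant
attached to a finite set of points in Euclidean or hyperbolic three-space.
We prove them for arbitrary configurations of four points in hyperbolic space.
\end{abstract}

Choose $n$ distinct points $X_1,\dots,X_n$ in hyperbolic three-space. The ray
that leaves $X_i$ and passes through $X_j$ ends on the sphere at infinity,
which is a Riemann sphere. For each $i$, the $n-1$ ends so obtained are the
roots of a polynomial $p_i$ of degree at most $n-1$. Atiyah \cite{a1,a2}
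conjectured that these $n$ polynomials are linearly independent, as are their
Euclidean counterparts. Their determinant has a natural normalisation~$D$.
For this, Atiyah and Sutcliffe \cite{as} proposed three increasingly strong
conjectures:
\[
D\neq0,\qquad |D|\geq1,\qquad
|D(X_1,\dots,X_n)|^{n-2}\geq\prod_{l=1}^n|D(X_1,\dots,\widehat{X_l},\dots,X_n)|.
\]
All three make sense in either geometry. The hyperbolic versions of the last
two imply the Euclidean ones, by shrinking the configuration. The hyperbolic
problem is discussed in \cite{a3,m2}.

For four Euclidean points, Eastwood and Norbury \cite{en} proved the first
conjecture. Building on their formula for $\Re D$, Mazur and Petrenko \cite{mp}
proved the second for convex quadrilaterals. Bou Khuzam and Johnson \cite{bj},
and independently Svrtan \cite{s}, then obtained the second and third in
general. Less has been known for four hyperbolic points. The first conjecture
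follows from work of Malkoun \cite{m1,m2}, with one planar case due to Zhang
and Ma (see \cite{m2}). The second was proved in \cite{m2}, by computer
algebra, for convex coplanar quadrilaterals. To our knowledge it has remained
open for tetrahedra and for non-convex quadrilaterals, and the third has
remained open as well.

In this article we prove both for all configurations of four hyperbolic points.
The strategy is that of \cite{en}: lift the directions to ${\mathbb C}^2$,
express $\Re D$ through the six distances, and deduce its size from the
triangle inequalities and the positivity of a squared volume. In place of the
machine expansion used there we have a Pfaffian identity, and every step can be
checked by hand.

\section{Normalisation}
We model hyperbolic space by the positive definite Hermitian $2\times2$
matrices of determinant one. The distance $d_{ij}$ from $X_i$ to $X_j$ is given
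by $\tr(X_iX_j^{-1})=2\cosh d_{ij}$. The group $\mathrm{SL}(2,{\mathbb C})$
acts by $X\mapsto gXg^*$, and acts in the standard way on the sphere at
infinity~${\mathbb{CP}}_1$. Let $u_{ij}\in{\mathbb C}^2$ represent the end of
the ray from $X_i$ through~$X_j$. Put
\[
[u,v]=u^0v^1-u^1v^0,\qquad \epsilon_{ij}=[u_{ij},u_{ji}],\qquad
\epsilon=\prod_{i<j}\epsilon_{ij},\qquad
p_i(t)=\prod_{j\neq i}(u_{ij}^0+u_{ij}^1t).
\]
Listing coefficients by increasing powers of $t$, the normalised determinant is
\[D=\det(p_1,\dots,p_n)/\epsilon.\]
It is unchanged by rescaling the $u_{ij}$, by the action of
$\mathrm{SL}(2,{\mathbb C})$, and by relabelling the points. Write
$o=(1,0)$ and $\iota=(0,1)$. For collinear points, taken in order, we may choose
$u_{ij}=o$ and $u_{ji}=\iota$ for $i<j$. Then $p_i=t^{i-1}$ and $D=1$.

It will be useful to regard $D$ as a rational function of arbitrary
vectors~$u_{ij}$. It has the following well-known property (compare \cite{a3}):
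\begin{equation}\label{omit}
\text{if $u_{ik}$ is the same for all $i\neq k$, then omitting the label $k$
does not change $D$.}
\end{equation}
To see this, arrange that $k=n$ and $u_{in}=o$. Then only $p_n$ involves
$t^{n-1}$, and its coefficient is $\prod_{i<n}\epsilon_{in}$.

The link with distances comes from the projection $P_{ij}$ having kernel
spanned by $u_{ij}$ and image spanned by~$u_{ji}$. With $q_{ij}=e^{-d_{ij}}$
and $g_{ij}=X_iX_j^{-1}$, we have
\begin{equation}\label{proj}
P_{ij}=\frac{u_{ji}[u_{ij},\,\cdot\,]}{\epsilon_{ij}}
=\frac{g_{ij}-q_{ij}}{q_{ij}^{-1}-q_{ij}},
\end{equation}
as one sees by taking $X_i=1$ and $X_j$ diagonal. Note that $P_{ji}=1-P_{ij}$.
The first expression gives
\begin{align}
s_3^{12}:=\tr(P_{13}P_{32})
&=\frac{[u_{13},u_{23}][u_{31},u_{32}]}{\epsilon_{13}\epsilon_{23}},\label{sbr}\\
\tau:=-\tr(P_{12}P_{23}P_{31})
&=\frac{[u_{12},u_{32}][u_{23},u_{13}][u_{31},u_{21}]}
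{\epsilon_{12}\epsilon_{13}\epsilon_{23}}.\label{taubr}
\end{align}
Now use the second expression, together with $g_{ij}g_{jk}=g_{ik}$ and
$\tr g_{ij}=q_{ij}+q_{ij}^{-1}$. Setting $\theta_i=q_{ij}q_{ik}/q_{jk}$ for
$\{i,j,k\}=\{1,2,3\}$, so that $\theta_i\theta_j=q_{ij}^2$, we find
\begin{equation}\label{stau}
s_3^{12}=\frac{\theta_3(1-\theta_1)(1-\theta_2)}{(1-q_{13}^2)(1-q_{23}^2)},
\qquad
\tau=\frac{\theta_1\theta_2\theta_3(1-\theta_1)(1-\theta_2)(1-\theta_3)}
{(1-q_{12}^2)(1-q_{13}^2)(1-q_{23}^2)}.
\end{equation}
The triangle inequalities say that $\theta_i\leq1$. Thus $\tau\geq0$, and
$\tau=0$ precisely for collinear points.

This is enough to recover the known formula for three points \cite{as,s}. When
$n=3$, the polynomial $\epsilon(D-1)$ is linear in each $u_{ij}$. By
(\ref{omit}) it vanishes whenever $u_{ik}=u_{jk}$, so it is a constant multiple
of the numerator in~(\ref{taubr}). Taking $u_{12}=u_{23}=u_{31}=o$ and
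$u_{21}=u_{32}=u_{13}=\iota$ gives $D=0$ and $\tau=-1$. Hence
\[D=1+\tau.\]

\section{The case $n=4$}
Given four points, let $\tau_l$ be the value of $\tau$ for the triangle that
omits~$X_l$. This triangle has determinant $1+\tau_l\geq1$.
\begin{thm}\label{main}
Any four distinct points in hyperbolic three-space satisfy
\[
\Re D\geq1+\tfrac12(\tau_1+\tau_2+\tau_3+\tau_4)\quad\text{and}\quad
(\Re D)^2\geq(1+\tau_1)(1+\tau_2)(1+\tau_3)(1+\tau_4).
\]
Both inequalities are strict unless the points are collinear. In particular,
all three Atiyah--Sutcliffe conjectures hold for four hyperbolic points.
\end{thm}
\begin{proof}
Most of the work goes into showing that
\begin{equation}\label{goal}
\Re D\geq1+\tfrac12\sum_l\tau_l(1+\nu_l),
\end{equation}
for certain continuous functions $\nu_l\geq0$ defined in (\ref{faces}) below.
We shall
\begin{itemize}
\item write $D-1-\sum\tau_l$ as a Pfaffian;
\item compute its real part in terms of the distances;
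\item rearrange the result so that its sign can be read off.
\end{itemize}
The theorem will follow quickly from (\ref{goal}). Two polynomial identities
are needed on the way, and we verify them last.

Regard the pairings $A=12|34$, $B=13|24$ and $C=14|23$ as involutions of
$\{1,2,3,4\}$. Relabelling the points permutes the pairings. A formula written
for $A$ therefore has companions for $B$ and~$C$, and $\sum_A$ will denote the
sum over all three. Set
\[\eta_k^A=[u_{B(k)k},u_{C(k)k}]\,u_{A(k)k}\]
and define $\eta_k^B,\eta_k^C$ by permuting $A,B,C$ cyclically. These three
vectors add up to zero. Put $\omega_{kl}=\sum_A[\eta_k^A,\eta_l^A]$. We claim
that, for arbitrary vectors $u_{ij}$,
\begin{equation}\label{pf}
\epsilon\Bigl(D-1-\sum_l\tau_l\Bigr)
=-\tfrac13(\omega_{12}\omega_{34}-\omega_{13}\omega_{24}+\omega_{14}\omega_{23}).
\end{equation}
Both sides are $\mathrm{SL}(2,{\mathbb C})$-invariant polynomials, linear in
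each $u_{ij}$, and a relabelling multiplies each by the sign of the
permutation. Call $u_{A(k)k}\otimes u_{B(k)k}\otimes u_{C(k)k}$ the
$k^{\mathrm{th}}$ column. If its three entries agree, then $\tau_l=0$ for
$l\neq k$, while $D=1+\tau_k$ by (\ref{omit}). Also $\eta_k^A=\eta_k^B=\eta_k^C=0$.
Since cubes span the symmetric tensors, both sides of (\ref{pf}) depend on each
column only modulo symmetric tensors.

It therefore suffices to test columns whose entries are $o$ or $\iota$ and are
not all equal. By invariance under diagonal matrices, both sides vanish unless
$\iota$ occurs six times altogether. After relabelling, columns $1$ and $2$
contain one $\iota$ each, and columns $3$ and $4$ contain one $o$ each. Working
modulo symmetric tensors, we may suppose that each of these exceptional entries
is in position $B$ or~$C$. Then $\epsilon_{12}=\epsilon_{34}=0$, so the left
side of (\ref{pf}) is simply $\det(p_1,\dots,p_4)$.

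Let $v_k=(-1,0,1)$ or $v_k=(1,-1,0)$, according as the exceptional position in
column $k$ is $B$ or~$C$. The triple $(\eta_k^A,\eta_k^B,\eta_k^C)$ equals
$v_k\,o$ for $k=1,2$ and $-v_k\,\iota$ for $k=3,4$. The right side of
(\ref{pf}) is thus
\[\tfrac13\bigl((v_1\cdot v_3)(v_2\cdot v_4)-(v_1\cdot v_4)(v_2\cdot v_3)\bigr).\]
If $v_1=v_2$ then $p_3=p_4$, and if $v_3=v_4$ then $p_1=p_2$. In either event
both sides vanish. For the positions $(B,C,B,C)$ the polynomials are
$(1,t^2,t^3,t)$ and both sides equal~$1$. Exchanging $v_1$ with $v_2$ exchanges
$p_3$ with $p_4$, and exchanging $v_3$ with $v_4$ exchanges $p_1$ with~$p_2$.
This accounts for all cases and proves~(\ref{pf}).

We return to an actual configuration. As (\ref{goal}) is a closed condition, in
proving it we may assume that no three points are collinear and that
$d_{13}+d_{24}\neq d_{14}+d_{23}$. Because the three vectors $\eta_k$ add up to
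zero,
\[\omega_{12}=2[\eta_1^A,\eta_2^A]-[\eta_1^B,\eta_2^C]-[\eta_1^C,\eta_2^B].\]
Here $[\eta_1^B,\eta_2^C]=[u_{41},u_{21}][u_{12},u_{42}][u_{31},u_{32}]$, and
the last term is obtained from this by exchanging $3$ and~$4$. From (\ref{sbr})
and (\ref{taubr}) we have
$[u_{41},u_{21}][u_{12},u_{42}]=-(\tau_3/s_4^{12})\,\epsilon_{12}[u_{41},u_{42}]$.
Hence
\[
\omega_{12}=\epsilon_{12}\bigl(2[u_{31},u_{41}][u_{32},u_{42}]
+\lambda_{12}[u_{31},u_{32}][u_{41},u_{42}]\bigr),\qquad
\lambda_{12}=\frac{\tau_3}{s_4^{12}}+\frac{\tau_4}{s_3^{12}}.
\]
The permutation $(13)(24)$ gives the corresponding formula for $\omega_{34}$.
Multiplying the two, we obtain
\begin{equation}\label{traces}
\omega_{12}\omega_{34}/\epsilon=4T+\lambda_{12}\lambda_{34}\widetilde T
+2\lambda_{12}s_3^{12}s_4^{12}+2\lambda_{34}s_1^{34}s_2^{34},
\end{equation}
where
\[
T=\tr(P_{13}P_{32}P_{24}P_{41}),\qquad
\widetilde T=\tr(P_{31}P_{23}P_{42}P_{14}),\qquad
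T\widetilde T=s_1^{34}s_2^{34}s_3^{12}s_4^{12}.
\]

To evaluate these traces we use multiplicative versions of the twelve triangle
inequalities. Additive parametrisations of a similar kind appear in
\cite{bj,s}. For a constant $c>0$, to be chosen later, put
\[
H_i=c\prod_{j\neq i}q_{ij},\qquad
L_A=c\,q_{12}q_{34},\qquad L_B=c\,q_{13}q_{24},\qquad L_C=c\,q_{14}q_{23}.
\]
We also write $(x,y,z)$ for $(L_A,L_B,L_C)$. In the triangle omitting $A(i)$,
the quantity $\theta_i$ equals $H_i/L_A$. The triangle inequalities therefore
read
\[a_i:=L_A-H_i\geq0,\qquad b_i:=L_B-H_i\geq0,\qquad c_i:=L_C-H_i\geq0.\]
Moreover $q_{12}^2=H_1H_2/(L_BL_C)$. Put $n_{12}=L_BL_C-H_1H_2>0$, and define
the other $n_{ij}$ by symmetry. Let $E_j$ be the elementary symmetric functions
of the $H_i$, let $\Lambda_j$ be those of $L_A,L_B,L_C$, and set
\[
M=E_4/\Lambda_3,\qquad \mu=E_4\Lambda_3\Big/\prod_{i<j}n_{ij},\qquad
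F_l=a_{A(l)}b_{B(l)}c_{C(l)}.
\]
Then (\ref{stau}) gives the first three of the following formulae, and the
fourth is the definition of~$\nu_l$:
\begin{equation}\label{faces}
\begin{aligned}
\tau_4&=\frac{H_1H_2H_3F_4}{n_{12}n_{13}n_{23}},&
s_4^{12}&=\frac{H_4L_Ab_1c_2}{n_{14}n_{24}},\\
\lambda_{12}&=\frac{H_1H_2(a_3+a_4)}{L_An_{12}},\qquad&
\nu_l&=\frac{\Lambda_3a_lb_lc_l}{\prod_{j\neq l}n_{lj}}.
\end{aligned}
\end{equation}
Define a quadratic $\rho(L)=\alpha L^2-\beta L+\gamma$ by
\begin{equation}\label{rho}
\prod_i(L-H_i)=(L-M)(L-L_A)(L-L_B)(L-L_C)+L\rho(L).
\end{equation}
Explicitly,
\[
\alpha=\Lambda_1+M-E_1,\qquad \beta=\Lambda_2+M\Lambda_1-E_2,\qquad
\gamma=\Lambda_3+M\Lambda_2-E_3.
\]
Up to a change of variable, this is the quadratic that occurs in the volume
formulae of Murakami, Yano and Ushijima \cite{my,mu}. We shall need its
polarisations and its discriminant:
\[
\rho_A=\alpha L_BL_C-\tfrac12\beta(L_B+L_C)+\gamma,\qquad
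\Delta=4\alpha\gamma-\beta^2.
\]

Consider the trace of
$(g_{13}-q_{13})(g_{32}-q_{32})(g_{24}-q_{24})(g_{41}-q_{41})$.
On expanding, every product of $g$'s telescopes except for $g_{32}g_{41}$ and
$g_{13}g_{24}$. By the usual formula for the trace of four Pauli matrices,
each of these has trace with real part
\[2(\cosh d_{13}\cosh d_{24}+\cosh d_{14}\cosh d_{23}-\cosh d_{12}\cosh d_{34}).\]
Note that $q_{13}q_{32}q_{24}q_{41}=M/x$, and write $V=(H_1+H_2)(H_3+H_4)$.
Sort the terms by the factors from which the scalar $-q$ is taken. Their
contributions to $\Lambda_3$ times the real part of the trace are
\[
\begin{array}{ll}
\text{none or all four:}&2yz(x+M),\\[2pt]
\text{one or three:}&-4yz(x+M)-(y+z)V,\\[2pt]
\text{two adjacent:}&E_3+yzE_1,\\[2pt]
\text{two opposite:}&\tfrac12(y+z)\bigl((x+M)(y+z)+2V-E_2-yz-Mx\bigr).
\end{array}
\]
These add up to $-\rho_A$. To pass from $T$ to $\widetilde T$ we replace each
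$q_{ij}$ in (\ref{proj}) by its inverse. This inverts the $H$'s and $L$'s and
so replaces $\rho_A$ by $\rho_A/(E_4yz)$. Therefore
\begin{equation}\label{ret}
\Re T=-\frac{E_4\,x\,\rho_A}{n_{13}n_{14}n_{23}n_{24}},\qquad
\Re\widetilde T=\frac xM\Re T.
\end{equation}

Since $T\widetilde T>0$, the number $\widetilde T$ is a positive multiple of
$\overline T$. Hence $\Re T\,\Re\widetilde T\leq T\widetilde T$. By
(\ref{faces}), (\ref{rho}) and (\ref{ret}), this says that
$\rho_A^2\leq\rho(y)\rho(z)$. But
$\rho(y)\rho(z)-\rho_A^2=(y-z)^2\Delta/4$ and $y\neq z$, so
\begin{equation}\label{vol}
\Delta\geq0.
\end{equation}
This inequality does for us what the squared volume does in \cite{en}.

Now put
\begin{gather*}
N_A=\frac{n_{12}n_{34}}{L_BL_C},\qquad Q_A=(a_1+a_2)(a_3+a_4),\qquad
G_l=\frac1{H_l}\Bigl(\frac1{\Lambda_3}\prod_{j\neq l}n_{lj}-a_lb_lc_l\Bigr),\\
U_A=\frac{(a_3+a_4)b_1b_2c_1c_2n_{34}+(a_1+a_2)b_3b_4c_3c_4n_{12}}{L_BL_C}.
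\end{gather*}
Observe that $G_l$ is a polynomial in the $H$'s. Equations (\ref{pf}),
(\ref{traces}), (\ref{faces}) and (\ref{ret}) give
\[
\Re D=1+\sum_l\tau_l+\frac\mu3\sum_A\bigl((4N_A+Q_A)\rho_A-2U_A\bigr),\qquad
\tau_l(1-\nu_l)=\mu F_lG_l.
\]
The two polynomial identities promised above are
\begin{align}
\sum_lF_lG_l&=4\Lambda_3\alpha^2-\Lambda_2\alpha\beta+\beta\gamma
+\sum_A(L_B-L_C)^2\rho(L_A),\label{id1}\\
\tfrac12\sum_AU_A&=\sum_A(N_A+Q_A)\rho_A-3W,\label{id2}
\end{align}
where
$W=\Lambda_3\alpha^2-\frac12\Lambda_2\alpha\beta+\Lambda_1\alpha\gamma-\frac12\beta\gamma$.
Using (\ref{id2}) to eliminate the $U_A$, we arrive at
\begin{equation}\label{exact}
\Re D=1+\tfrac12\sum_l\tau_l(1+\nu_l)+\tfrac12\mu R,\qquad
R=\sum_lF_lG_l+8W-2\sum_AQ_A\rho_A.
\end{equation}
Thus (\ref{goal}) amounts to $R\geq0$.

Relabel the points so that $L_C$ is the least of the $L$'s, and choose $c$ so
that $L_C=1$. Write
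\[H_i=1-h_i,\qquad L_A=1+\kappa_A,\qquad L_B=1+\kappa_B,\qquad M=1-m,\]
where $0<h_i<1$ and $\kappa_A,\kappa_B\geq0$. Let $e_j$ be the elementary
symmetric functions of the~$h_i$, and set
\[
K=\kappa_A+\kappa_B,\qquad J=\kappa_A\kappa_B,\qquad S=\kappa_A^2+\kappa_B^2,
\qquad w_A=h_1h_2+h_3h_4,\qquad \sigma=e_3-e_4.
\]
Then $\rho(1+\kappa)=\alpha\kappa^2+r\kappa+e_4$ with $r=2\alpha-\beta$, and
$\Delta=4\alpha e_4-r^2$. Comparing coefficients in (\ref{rho}) gives
\begin{equation}\label{coef}
e_1=\alpha+m-K,\qquad e_2=\alpha+r-mK+J,\qquad r=\sigma-mJ.
\end{equation}
In this notation
\[
\rho_A=e_4+\tfrac12\kappa_Br,\qquad \rho_B=e_4+\tfrac12\kappa_Ar,\qquad
\rho_C=e_4+\tfrac12Kr+\alpha J,
\]
and $Q_A=e_2-w_A+2e_1\kappa_A+4\kappa_A^2$, where $\kappa_C=0$ in the companion
formula for~$Q_C$. The three ingredients of $R$ become
\begin{equation}\label{three}
\begin{aligned}
\textstyle\sum F_lG_l&=2\alpha J(\alpha+J)+(2K+J)\alpha r+JKr+r^2
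+(2\alpha-r+2S-2J)e_4,\\
W&=\tfrac12\Delta+K\alpha e_4+\tfrac12r(\alpha J+e_4),\\
\textstyle\sum Q_A\rho_A&=e_2(3e_4+Kr+\alpha J)+2e_1(Ke_4+Jr)+4Se_4+2JKr
-\textstyle\sum w_A\rho_A,
\end{aligned}
\end{equation}
the first line being (\ref{id1}). Substituting for $e_1$ and $e_2$ from
(\ref{coef}) and collecting terms, we get
\begin{equation}\label{R}
\begin{aligned}
R=(3+K)\Delta&+\sum_A(2w_A-\sigma)\rho_A+mJ\sum_A\rho_A\\
&+\bigl(2e_4(Km-S)+r(2mS-JK)\bigr)+2\alpha mJK.
\end{aligned}
\end{equation}

The estimates we need are elementary. From (\ref{vol}) and $e_4>0$ we have
$\alpha\geq0$. Since $h_i<1$,
\[0\leq\sigma\leq e_3=h_1h_2(h_3+h_4)+h_3h_4(h_1+h_2)\leq2w_A.\]
Since $1-m=\prod(1-h_i)/(1+K+J)$, we have $m\geq h_i$ for every $i$, and
$(1-m)K\leq m$. It follows that
\[
m\sigma\geq e_4\qquad\text{and}\qquad
me_2\geq m(h_1h_2+h_2h_3+h_3h_4+h_4h_1)\geq e_3\geq\sigma,
\]
the first because $\sigma\geq h_1h_2h_3$. Each of $\rho_A,\rho_B,\rho_C$ is at
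least $-mJK/2$, and $\sum w_A=e_2$. So the four terms that follow
$(3+K)\Delta$ in (\ref{R}) satisfy
\begin{align*}
\textstyle\sum(2w_A-\sigma)\rho_A&\geq-mJK(e_2-\tfrac32\sigma),\\
mJ\textstyle\sum\rho_A&\geq mJK(\sigma-mJ),\\
2e_4(Km-S)+r(2mS-JK)&\geq-2m^2JS-\sigma JK+mJ^2K,\\
2\alpha mJK&=2mJK\bigl(e_2-\sigma+mK-(1-m)J\bigr).
\end{align*}
Adding these and using $K^2-S=2J$, we conclude that
\[
R\geq(3+K)\Delta+JK\bigl(me_2+\tfrac12m\sigma-\sigma\bigr)
+mJ^2\bigl(4m-(1-m)K\bigr)\geq0.
\]
This proves (\ref{goal}) for all configurations.

To deduce the theorem, discard the previous labelling and arrange instead that
$H_1$ is the least and $H_4$ the greatest of the~$H_i$. We claim that
\begin{equation}\label{second}
\tau_1\nu_1\geq\tau_1\tau_4\qquad\text{and}\qquad
\tau_2\nu_2+\tau_3\nu_3\geq\tau_2\tau_3,
\end{equation}
and that each is strict when its right side is positive. We shall use the fact
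that $H_iH_jH_k/\Lambda_3=q_{ij}q_{jk}q_{ki}<1$ for distinct $i,j,k$, and the
identity $n_{23}=L_Ab_2+L_Ba_3-a_3b_2$. If $\tau_1\tau_4>0$, then
\[
\frac{n_{23}}{a_3b_2}=\frac{L_A}{a_3}+\frac{L_B}{b_2}-1
\geq\frac{L_A}{a_1}+\frac{L_B}{b_1}-1=\frac{L_AL_B-H_1^2}{a_1b_1}
\geq\frac{n_{14}}{a_1b_1},
\]
and so, by (\ref{faces}),
\[
\frac{\nu_1}{\tau_4}=\frac{\Lambda_3}{H_1H_2H_3}\cdot
\frac{a_1b_1n_{23}}{a_3b_2n_{14}}>1.
\]
If $\tau_2\tau_3>0$, we use $n_{14}\geq L_Ab_1$, $n_{14}\geq L_Ba_1$,
$a_2\geq a_4$ and $b_3\geq b_4$ to obtain
\[
\frac{\nu_2}{\tau_3}+\frac{\nu_3}{\tau_2}
>\frac{a_2b_2n_{14}}{a_4b_1n_{23}}+\frac{a_3b_3n_{14}}{a_1b_4n_{23}}
\geq\frac{L_Ab_2+L_Ba_3}{n_{23}}\geq1.
\]
This establishes (\ref{second}). Combining it with (\ref{goal}) gives
\begin{equation}\label{best}
\Re D\geq\tfrac12\bigl((1+\tau_1)(1+\tau_4)+(1+\tau_2)(1+\tau_3)\bigr).
\end{equation}
The right side is at least $1+\frac12\sum\tau_l$. By the inequality of
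arithmetic and geometric means it is also at least $\prod(1+\tau_l)^{1/2}$.
Equality in (\ref{best}) forces $\tau_1\tau_4=\tau_2\tau_3=0$. Two of the
triangles are then degenerate and, as they share two vertices, all four points
are collinear.

We still owe the reader (\ref{id1}) and (\ref{id2}). Treat the $H$'s and $L$'s
as independent variables. Both identities are homogeneous, are invariant under
relabelling, and have degree at most two in each~$H_i$. We may therefore take
$x,y,z$ distinct and non-zero and check them only when every $H_i$ is one of
$x,y,z$. Then $a_lb_lc_l=0$ for all~$l$, and there are three cases.

\smallskip
(i) \emph{All three values occur.} By (\ref{rho}), the quadratic $\rho$ has
three roots, so both right sides vanish. If $H_4=x$, then
$F_4n_{14}n_{24}=x^2a_3b_1b_2c_1c_2$. This is zero because $H_1$ and $H_2$
cannot both equal~$x$. By symmetry every $F_lG_l$ vanishes. Likewise
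$b_1b_2c_1c_2\neq0$ forces $\{H_3,H_4\}=\{y,z\}$ and hence $n_{34}=0$. So
$U_A=U_B=U_C=0$.

\smallskip
(ii) \emph{Exactly two values occur}, say $y$ and~$z$. Put $\xi=x-y$,
$\zeta=x-z$ and $\delta=y-z=\zeta-\xi$. Then $\rho(L)=\alpha(L-y)(L-z)$, so
\[
(\rho_A,\rho_B,\rho_C)=\tfrac12\alpha\delta\,(-\delta,-\zeta,\xi),\qquad
W=-\tfrac12x\alpha^2\delta^2,
\]
and the right side of (\ref{id1}) is $\alpha\delta^2(\xi\zeta-x\alpha)$. Up to
symmetry there are three possibilities:
\[
\begin{array}{c|c|c|c|c}
(H_1,\dots,H_4)&x\alpha&x(N_A,N_B,N_C)&(Q_A,Q_B,Q_C)&\sum U_A\\ \hline
(y,z,z,z)&\zeta^2&(0,\ z\xi\zeta,\ \zeta(xy-z^2))
&(2\zeta(\xi+\zeta),\ 2\delta^2,\ 0)&-\alpha\delta^3\zeta\\
(y,y,z,z)&\xi\zeta&(-x\delta^2,\ z\xi^2,\ y\zeta^2)
&(4\xi\zeta,\ \delta^2,\ \delta^2)&0\\
(y,z,y,z)&\xi\zeta&(0,\ \zeta(xz-y^2),\ y\zeta^2)
&((\xi+\zeta)^2,\ 0,\ \delta^2)&2\alpha\delta^3\xi
\end{array}
\]
In the first row $F_1=F_2=F_3=0$, $F_4=-\delta^2\zeta$ and $G_4=\alpha\delta$.
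In the second row every $F_l$ vanishes. In the third row $n_{12}=n_{34}=0$, so
every $G_l$ vanishes. This verifies~(\ref{id1}). After division by
$\alpha\delta^2/2$, the expression $\sum N_A\rho_A+\sum Q_A\rho_A-3W$ takes the
respective values
\begin{align*}
\xi\zeta-4\zeta^2+3\zeta^2&=-\delta\zeta,\\
(\delta^2+\xi\zeta)-(4\xi\zeta+\delta^2)+3\xi\zeta&=0,\\
\zeta^2-(2\xi^2+\xi\zeta+\zeta^2)+3\xi\zeta&=2\delta\xi,
\end{align*}
which verifies~(\ref{id2}).

\smallskip
(iii) \emph{Only one value occurs}, say $H_i=z=1$. All the $c_i$ vanish, and
hence so do both left sides. The formulae (\ref{coef}) are purely algebraic and
apply with $e_1=\dots=e_4=0$. They give $r=-mJ$, $\alpha=K-m$ and
$\alpha+J=m(K+J)$. The right side of (\ref{id1}), as written out in
(\ref{three}), is then $\alpha mJ^2-mJ^2(K-m)=0$. Finally,
\[
(N_A,N_B,N_C)=(\alpha-m\kappa_A,\ \alpha-m\kappa_B,\ \alpha+J),\qquad
(Q_A,Q_B,Q_C)=(4\kappa_A^2,\ 4\kappa_B^2,\ 0).
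\]
These give $\sum(N_A+Q_A)\rho_A=\frac32rJK$, while $W=\frac12rJK$. So the right
side of (\ref{id2}) vanishes too, and the proof is complete.
\end{proof}

\section{The Euclidean case}
For a Euclidean triangle with sides $a,b,c$, the determinant is $1+\tau$ with
$\tau=d_3(a,b,c)/(8abc)$, where $d_3(a,b,c)=(a+b-c)(b+c-a)(c+a-b)$; see
\cite{en}. Shrinking a hyperbolic configuration recovers the four-point
conjectures proved in \cite{en,bj,s}. It also shows that Theorem~\ref{main} is
sharp.
\begin{thm}
The two inequalities of Theorem~\ref{main} hold for any four distinct points in
Euclidean three-space. In neither geometry can the coefficient $\frac12$ in the
first be increased, or the exponent $2$ in the second be decreased.
\end{thm}
\begin{proof}
Identify ${\mathbb R}^3$ with the trace-free Hermitian matrices, the length of
a vector being its non-negative eigenvalue. Given distinct $v_1,\dots,v_4$, put
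$X_i=\exp(\delta v_i)$ and let $\delta\downarrow0$. By (\ref{proj}),
\[P_{ij}\longrightarrow\frac12\Bigl(1+\frac{v_i-v_j}{|v_i-v_j|}\Bigr).\]
The kernel of this limit is the Hopf lift of the direction from $v_i$ to~$v_j$.
Thus $D$ and the $\tau_l$ tend to their Euclidean values. The inequalities pass
to the limit, and it is enough to show that they are sharp in Euclidean space.

For coplanar points $D$ is real, and the formula of \cite[\S2]{en} reads
\[
D=1+\frac12\sum_l\tau_l\sum_\psi\cos^2\frac\psi2
-\frac{d_3(d_{12}d_{34},\,d_{13}d_{24},\,d_{14}d_{23})}{16\prod_{i<j}d_{ij}}.
\]
Here $\psi$ runs over the three angles at the $l^{\mathrm{th}}$ point, and the
distances are Euclidean. Fix a non-degenerate triangle $v_1v_2v_3$ with angle
$\varphi$ at~$v_1$ and determinant $1+\tau$. Let $v_4$ tend to $v_1$ in its
plane. Then $\tau_1,\tau_4\to\tau$ and $\tau_2,\tau_3\to0$. The last term tends
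to zero, since Ptolemy's inequality makes its numerator $O(d_{14}^2)$. For
$j=2,3$ the angles $v_jv_1v_4$ and $v_jv_4v_1$ become supplementary. Hence
\[D\longrightarrow1+\tau\bigl(1+\cos^2(\varphi/2)\bigr).\]
Now let $\varphi\to\pi$, so that $\tau\to0$. Then $(D-1)/\sum\tau_l$ and
$\log D/\log\prod(1+\tau_l)$ both tend to~$\frac12$.
\end{proof}

Our argument is particular to four points. A column taken modulo symmetric
tensors has four components, and so the four columns have a determinant, which
is what the Pfaffian in (\ref{pf}) computes. With five points, (\ref{omit})
still isolates a remainder that depends on the columns only modulo symmetric
tensors. Each column then has eleven components, however, and we have found no
usable formula for that remainder.

\end{document}
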